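\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem*{theoremain}{Main Theorem}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{definition}[thm]{Definition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\CC}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\TT}{\mathbb T}
\newcommand{\HH}{\mathbb H}
\newcommand{\Nev}{\mathcal N}
\newcommand{\tw}{\mathcal B}
\newcommand{\lie}{\mathfrak g}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\diag}{diag}

\title{Simplicity of the spectrum of the twisted cocycle\\ over arbitrary invariant measures}
\author{Claude}
\date{Autonomous unpublished manuscript}

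\begin{document}
\maketitle

\begin{abstract}
We find the multiplicities of all Lyapunov exponents of the twisted (spectral) cocycle of interval exchange transformations, for Haar almost every twist and for every invariant measure of the renormalization under which the Zorich cocycle is integrable. The nonzero exponents are simple, and their number is given by an explicit formula. The proof continues invariant subbundles analytically in the twist parameter. Applications include the power growth of twisted Birkhoff sums for every self-similar exchange of at least three intervals.
\end{abstract}

\tableofcontents

\section{Introduction}

An interval exchange transformation (IET) cuts an interval into $d$ pieces and reassembles them, by translations, in another order. These maps describe translation flows on surfaces, and much of their ergodic theory is encoded in linear cocycles over a renormalization. Ordinary Birkhoff sums are governed by the Zorich cocycle. For the absolutely continuous invariant measure $\mu_Z$, the symplectic part of this cocycle has no zero exponent \cite{F02} and has simple spectrum \cite{AV07}. Both properties fail for some other measures, including $SL(2,\R)$-invariant ones (see \cite{FM}).

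Exponential Birkhoff sums are governed by the twisted cocycle of Bufetov and Solomyak \cite{BS}, whose continuous-time version is due to Forni \cite{F22}. Rajabzadeh and Safaee \cite{RS1} proved that in genus $g>1$ its top exponent is positive for the product of $\mu_Z$ with Haar measure on the twists. Their argument rests on the formula of \cite{EKZ}, and they observe that it extends to measures induced by $SL(2,\R)$-invariant ones. They also ask whether there is an invariant subbundle of dimension $2g-2$ with simple and nonzero spectrum. In \cite{RS2} they show that the spectrum is symmetric, with at most $g-1$ positive exponents, when the twist is a character of the closed surface. For a single substitution on two letters, positivity is studied in \cite{So}.

To state our result, let $\mathfrak R$ be a Rauzy class on $d$ letters, $\Delta$ the simplex of length vectors, $\mathcal R_Z$ the Zorich map of $\Delta\times\mathfrak R$, and $B^Z$ the Zorich cocycle. The twisted cocycle $\tw^Z(\lambda,\pi,\zeta)\in GL(d,\CC)$ is defined over
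\[
(\lambda,\pi,\zeta)\longmapsto(\mathcal R_Z(\lambda,\pi),B^Z(\lambda,\pi)\zeta),\qquad \zeta\in\TT^d .
\]
A suspension $X$ of $(\lambda,\pi)$ has genus $g$ and a set $\Sigma$ of $\kappa$ singular or marked points, with $d=2g+\kappa-1$. The torus $\TT^d$ is $\Hom(H_1(X\setminus\Sigma,\Z),\R/\Z)$, and the characters of $H_1(X,\Z)$ form a subtorus $\TT^{2g}_\pi$. Writing $\partial p$ for a small positive loop around $p$ and $\{\cdot\}$ for the fractional part, we define the integer
\[
k(\zeta):=\sum_{p\in\Sigma}\{\zeta(\partial p)\}.
\]
Every $\mathcal R_Z$-invariant measure $\mu$ has two natural invariant lifts, namely $\mu\times m_{\TT^d}$ and $\sum_{\pi}\mu|_{\Delta_\pi}\times m_{\TT^{2g}_\pi}$, where $m$ denotes Haar measure.

\begin{theoremain}
Let $\mu$ be any $\mathcal R_Z$-invariant probability measure with $\log\|B^Z\|\in L^1(\mu)$. At almost every point, for each of the two lifts of $\mu$, the Lyapunov spectrum of the twisted cocycle is
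\[
\tilde\chi_1>\dots>\tilde\chi_n>\underbrace{0=\dots=0}_{d-2n}>-\tilde\chi_n>\dots>-\tilde\chi_1,
\qquad n=g-1+\min\{k(\zeta),\kappa-k(\zeta)\}.
\]
\end{theoremain}

On $\TT^{2g}_\pi$ we have $k=0$ and $n=g-1$. The Oseledets spaces of nonzero exponent, over the natural extension, therefore answer the question of \cite{RS1} affirmatively, and they do so for every $\mu$. No entropy, product structure or $SL(2,\R)$-invariance is required. For example, $\mu$ may be carried by one periodic orbit whose toral automorphism is not ergodic. To our knowledge even $\tilde\chi_1>0$ is new in this generality. On the full torus the top exponent is positive exactly when $d\ge3$, so the degeneracy in genus one found in \cite{RS2} is special to $\TT^2_\pi$. Unlike \cite{RS1}, we give no explicit lower bound for $\tilde\chi_1$. Proposition \ref{nobound} shows that its ratio to the untwisted exponent has no positive lower bound independent of $\mu$.

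Several of our tools have a history. The coordinates of Section \ref{sec:sep} are integrals over Lefschetz thimbles, and their transition matrices are Stokes matrices of the kind studied by Kontsevich and Soibelman \cite{KS}. The alternative between $\mathfrak{sl}$ and $\mathfrak{sp}$ that we meet parallels the one for the Tannaka group of a curve in its Jacobian \cite{KW}. Bounding an exponent by subharmonicity goes back to Herman \cite{He}, and the comparison with the degree of a holomorphic subbundle is in the spirit of \cite{EKMZ}. Lemma \ref{invprinciple} is a form of the invariance principle \cite{Le,AV10}.

Section \ref{sec:prelim} contains background, and Section \ref{sec:cocycles} restates the theorem for the Teichm\"uller flow. Since nothing is known about $\mu$, the proof uses only the freedom to add a form $a\,dx+b\,dy$ to the twist. The flow contracts $a$ and expands $b$. In Section \ref{sec:sep} we make $a$ and $b$ complex. Integration along vertical separatrices then trivializes the cocycle for $\im b>0$, and integration along horizontal ones does so for $\im a>0$. We show that the changes of trivialization generate a large Lie algebra $\lie$. In Section \ref{sec:proof} we prove that $\lie$ preserves every invariant subbundle that extends to both half-planes. A multiple nonzero exponent, or an additional zero exponent, would produce such a subbundle that $\lie$ is too large to preserve. Section \ref{sec:app} gives the applications.

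\section{Preliminaries}\label{sec:prelim}

\subsection{Cocycles and algebraic groups}

A \emph{conformal structure} on a complex vector space is a Hermitian inner product up to scale. We use four known results.
\begin{itemize}
\item[(Z)] A linear cocycle over an ergodic probability preserving action of an amenable Lie group preserves, after passage to a finite ergodic extension, a measurable flag together with a conformal structure on each successive quotient \cite[\S9.2]{Zi}.
\item[(A)] If the Birkhoff sums $\varphi_n$ of an integrable function are $o(n)$ almost everywhere, then almost every point of any measurable set returns to that set at infinitely many times $n$ with $|\varphi_n|\le1$ \cite{At}.
\item[(T)] An irreducible semisimple Lie subalgebra of $\End(\CC^m)$ that contains an element of rank one is $\mathfrak{sl}_m$ or is conjugate to $\mathfrak{sp}_m$ \cite[Theorem 1.4]{Ka}.
\item[(C)] In a rational representation of $SL(m,\CC)$, a vector whose stabilizer is irreducible on $\CC^m$ has a Zariski closed orbit \cite[Corollary 3.5]{Ke}.
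\end{itemize}

\subsection{Functions of bounded type}

Let $\HH$ be the upper half-plane. We denote by $\Nev$ the field of meromorphic functions on $\HH$ that are quotients of bounded holomorphic functions on each half-disc $\HH\cap\{|b|<R\}$. It contains the entire functions and is invariant under $b\mapsto e^tb+x$ for real $t,x$. A holomorphic function $F$ lies in $\Nev$ if $|F|^{1/2}$ has a harmonic majorant on each half-disc. A nonzero element of $\Nev$ has a finite nonzero vertical limit at almost every real point. Hence elements of $\Nev$ are determined by their boundary values, and a matrix over $\Nev$ has the same rank as almost all of its boundary values.

\subsection{Translation surfaces and twisted cohomology}

Let $(X,\omega)$ be a translation surface, with $\omega=dx+i\,dy$, and put $X^*=X\setminus\Sigma$. We treat two cases together. In the \emph{closed case}, $\Lambda=H_1(X,\Z)$ and $g\ge2$. In the \emph{punctured case}, $\Lambda=H_1(X^*,\Z)$ and $\kappa\ge2$. Let $L$ be the flat unitary line bundle on $X^*$ with holonomy $e^{2\pi i\zeta}$, where $\zeta\in\TT_X:=\Hom(\Lambda,\R/\Z)$. We identify $w=(a,b)\in\CC^2$ with the form $a\,dx+b\,dy$, and write $L_w$ for $L$ with the flat connection $d_w=d+iw$.

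Since $\dim\TT_X\ge3$, for almost every $\zeta$ all the bundles $L_w$ are nontrivial. We assume this throughout. In the punctured case we also assume that $\zeta(\partial p)\ne0$ for all $p$. Set
\[
V_w:=\operatorname{image}\big(H^1_c(X^*,L_w)\to H^1(X^*,L_w)\big),\qquad
\langle\alpha,\beta\rangle:=i\int_X\alpha\wedge\bar\beta .
\]
Classes are always represented by smooth forms with compact support in $X^*$. The dimension of $V_w$ is $2g-2$ in the closed case and $d-1$ in the punctured case, and the pairing is perfect on $V_w\times V_{\bar w}$. For real $w$, the space $V_w$ is the sum of the spaces of square integrable holomorphic and antiholomorphic forms \cite{Zu}. By Riemann--Roch, the signature of the Hermitian form is, up to order,
\begin{equation}\label{signature}
(g-1,\,g-1)\ \text{ in the closed case},\qquad (g-1+k,\,g-1+\kappa-k)\ \text{ in the punctured case}.
\end{equation}

The commutators of free generators of $\pi_1(X^*)$ have trivial holonomy, and they span $H_1(X^*,L_w)\cong H^1_c(X^*,L_w)$ because $L_w$ is nontrivial. Their Poincar\'e duals are represented by fixed bump forms on immersed annuli, multiplied by $e^{-i(ax+by)}$. Their matrix of pairings is entire and of constant rank, so the $V_w$ form a holomorphic bundle over $\CC^2$. By the theorems of Grauert and Cartan, this bundle has an \emph{entire frame}: a family of forms, entire in $w$ and supported in a fixed compact set, whose classes form a basis of every $V_w$. Matrices are taken in such frames.

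\section{Toral and twisted cocycles}\label{sec:cocycles}

\subsection{Passage to the Teichm\"uller flow}

Let $g_t=\diag(e^t,e^{-t})$. Let $\hat\mu$ be any $g_t$-invariant probability measure on a stratum of translation surfaces with a marked horizontal separatrix. By Poincar\'e recurrence, almost every $X$ has no vertical or horizontal saddle connection. The flow lifts to the pairs $\xi=(X,\zeta)$ and preserves $\hat\mu\times\text{Haar}$. We remove the automorphisms of $L$ by trivializing it along the marked separatrix. The spaces $V_\xi$, taken at $w=0$, then form a bundle $V$, and the identity map on forms defines a cocycle
\[
M_t:V_\xi\to V_{g_t\xi}
\]
preserving the Hermitian form. The norm of a class is the infimum of the $L^2$ norms of its representatives, so $\|M_t\|\le e^{|t|}$.

\begin{thm}\label{flowthm}
For almost every $\xi$, the nonzero Lyapunov exponents of $M_t$ are simple, and the Hermitian form is definite on the (possibly trivial) Oseledets space of exponent zero.
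\end{thm}

\begin{lemma}\label{reduction}
Theorem \ref{flowthm} implies Main Theorem.
\end{lemma}

\begin{proof}
We may assume that $\mu$ is ergodic, and pass to its natural extension. Infinite Rauzy orbits are infinitely complete \cite{MMY}. So the past of almost every orbit contains infinitely many copies of one strongly positive word \cite[\S4]{AGY}. Such a word maps the closed cone of suspension data, minus the origin, into the open cone. Hence the past determines a unique suspension $X$ of area one. A Zorich step is the Teichm\"uller flow for a positive time at most $\log\|B^Z\|+O(1)$. The special flow over $\mu$ thus has finite mass and projects to a measure $\hat\mu$ as above.

The return loops $\gamma_\alpha$ freely generate $\pi_1(X^*)$, and $\zeta_\alpha=\zeta(\gamma_\alpha)$. Let $\alpha_t,\alpha_b$ be the last letters of the two rows of $\pi$. A Rauzy step replaces the loop of the loser by $\gamma_{\alpha_b}\gamma_{\alpha_t}$. The twisted matrix, by its definition, replaces the loser's coordinate of $f\in\CC^d$ by $f_{\alpha_b}+e^{2\pi i\zeta_{\alpha_b}}f_{\alpha_t}$. So $\CC^d$ is the space of crossed homomorphisms on $\pi_1(X^*)$, and $\tw^Z$ is the change of generators.

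The coboundaries are spanned by the invariant section $(1-e^{2\pi i\zeta_\alpha})_\alpha$ of \cite{RS2}, which has exponent zero. The quotient is $H^1(X^*,L)$. It equals $V$ in the punctured case. When $\zeta\in\TT^{2g}_\pi\setminus\{0\}$, its quotient by $V=H^1(X,L)$ is given by the integrals around the punctures, on which the cocycle is isometric. This also covers $\TT^{2g}_\pi$ for $g=1$, where $V=0$. By recurrence, exponents do not depend on the choice among measurable norms for which they exist. Hence the nonzero exponents of $\tw^Z$ are those of $M_t$ multiplied by the mean return time.

Two Oseledets spaces of $M_t$ are orthogonal unless their exponents add up to zero. So the spectrum is symmetric, and Theorem \ref{flowthm} shows that the number of positive exponents is the smaller entry of \eqref{signature}.
\end{proof}

\subsection{Invariant measures}

For real $w$, let $\xi+w$ be the point corresponding to $(X,L_w)$. These translations preserve $\hat\mu\times\text{Haar}$, and
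\[
g_t\big(\xi+(a,b)\big)=g_t\xi+(e^{-t}a,e^tb).
\]
Each statement below about $b$ has a counterpart about $a$, obtained by exchanging the axes and reversing time. We use Fubini's theorem freely to pass between ``almost every $\xi$'' and ``almost every point of almost every orbit of translations''. The next lemma holds for any probability preserving action of the flow and the $b$-translations.

\begin{lemma}\label{recurrence}
Let $D(\xi,b)\ge0$ be measurable, with approximate limit $0$ at $b=0$ for almost every $\xi$. Suppose that $D(g_n\xi,e^nb)=e^{\varphi_n(\xi)}D(\xi,b)$, with $\varphi_n$ as in \textup{(A)}. Then $D=0$ almost everywhere.
\end{lemma}

\begin{proof}
Otherwise there are $\epsilon,R>0$ and a positive measure set of $\xi$ for which $D(\xi,\cdot)>\epsilon$ on a proportion at least $\epsilon$ of $[-R,R]$. At the return times given by (A), we get $D(\xi,\cdot)>\epsilon/e$ on the same proportion of $[-Re^{-n},Re^{-n}]$. This contradicts the hypothesis at $b=0$.
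\end{proof}

Measurable functions of $b$ are approximately continuous almost everywhere. The case $\varphi=0$ therefore gives \emph{Mautner's phenomenon}: flow-invariant functions are translation invariant, and so are flow-invariant subbundles of a bundle on which flow and translations act isometrically. In particular, almost every ergodic component $\nu$ of $\hat\mu\times\text{Haar}$ under the flow is invariant under translations.

\section{A separatrix construction}\label{sec:sep}

\subsection{Coordinates and holonomies}

Let $Y$ be a constant unit vector field without saddle connections. There are $d-1$ separatrices $e$ leaving $\Sigma$ in the direction $Y$, and $d-1$ separatrices $c$ leaving it in the direction $-Y$. We parametrize them by length. Let $L_e$ be the line of flat sections of $L$ along $e$, and put $T^+=\bigoplus_eL_e$ and $T^-=\bigoplus_cL_c$. Each $c$ makes an angle $\pi$ with a separatrix $c_R$ on the right and a separatrix $c_L$ on the left. Using parallel transport through these angles, define
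\[
\delta:T^+\to T^-,\qquad(\delta u)_c=u_{c_R}-u_{c_L},\qquad T:=T^+/\ker\delta .
\]
The kernel consists of the flat sections around the punctures, so $\dim T=\dim V$. Rotating the separatrices identifies the spaces $T$ for all $Y$ in the closed first quadrant. Comparing flat sections at the initial points gives isometries $T_\xi=T_{\xi+w}=T_{g_t\xi}$.

\begin{definition}
For $\im w(Y)>0$, we define $K^Y(w):V_w\to T$ by
\[
K^Y(w)\alpha=\Big(\int_0^\infty e^{iw(Y)r}\,\alpha(Y)(e(r))\,dr\Big)_e .
\]
We write $K^h$ and $K^v$ when $Y=\partial_x$ and $Y=\partial_y$.
\end{definition}

This is well defined. Indeed, if $\alpha=d_wf$, then $f$ is flat near $\Sigma$, and the integrals $-f(e(0^+))$ form an element of $\ker\delta$. The maps $K^h$ and $K^v$ are holomorphic in $w$ and commute with the flow and the translations. Below, $Y$ also denotes the generator of the translation flow on $L^2(X,L)$.

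\begin{lemma}\label{basic}
The map $K^Y(w)$ is invertible, and $\|K^Y(w)^{\pm1}\|=O(1/\im w(Y))$ for bounded $w$. Moreover, the following hold.
\begin{itemize}
\item[(i)] Let $w=(a,b)$ and $w'=(a',b)$ with $b\in\HH$, and let $H(b;a,a'):=K^v(w')^{-1}K^v(w)$. For forms $\alpha,\beta$ representing classes in $V_w$ and $V_{\bar w'}$, and $Y=\partial_y$,
\begin{equation}\label{resolvent}
\langle H(b;a,a')\alpha,\beta\rangle=\langle\alpha,\beta\rangle+(a-a')\big((Y+ib)^{-1}\alpha(Y),\beta(Y)\big)_{L^2}.
\end{equation}
\item[(ii)] For $w\in\HH^2$ there is an absolutely convergent expansion
\begin{equation}\label{stokes}
S(w):=K^h(w)K^v(w)^{-1}=1+\sum_{x,y>0}e^{i(ax+by)}A_{x,y}\,\delta .
\end{equation}
Here the $(e,c)$ entry of $A_{x,y}:T^-\to T^+$, for $e$ rightward and $c$ downward, is the identification of $L_c$ with $L_e$ at their common point if $e(x)=c(y)$, and is zero otherwise.
\end{itemize}
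\end{lemma}

A linear change of coordinates gives the same formulas for other directions.

\begin{proof}
Let $Y=\partial_y$, let $\phi_r$ be its flow, and put $u_R=-\int_0^Re^{ibr}\phi_r^*\alpha(Y)\,dr$. This section is piecewise smooth, with jumps along the segments $c((0,R])$. Away from them, Cartan's formula gives $d_wu_R=\alpha-e^{ibR}\phi_R^*\alpha$. As $R\to\infty$, the sections $u_R$ converge uniformly to $u=(Y+ib)^{-1}\alpha(Y)$. The jump from left to right at $c(r)$ is $O(e^{-r\im b})$ and tends to $-e^{ibr}(\delta K^v\alpha)_c$. Thus, as currents,
\begin{equation}\label{current}
\alpha=d_wu+\sum_c(\delta K^v\alpha)_c\,e^{ibr}\,[c],
\end{equation}
where $[c]$ is the length measure on $c$ multiplied by $dx$.

We pair \eqref{current} with $\beta$. By Stokes' theorem $\int d_{w'}u\wedge\bar\beta=0$, and $d_w-d_{w'}=i(a-a')dx$. Hence the right side of \eqref{resolvent} equals
\[
i\sum_c(\delta K^v(w)\alpha)_c\int_0^\infty e^{ibr}\,\overline{\beta(Y)(c(r))}\,dr .
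\]
Take first $a=a'$. Since the pairing is perfect, $K^v(w)$ is injective, hence invertible, and its inverse obeys the stated bound. The bound for $K^v(w)$ itself is immediate. For general $a$, the displayed sum is unchanged when $(w,\alpha)$ is replaced by $(w',H\alpha)$. This proves (i).

For (ii), integrate the identity for $u_R$ along a horizontal separatrix $e$ against $e^{iax}$, and let $R\to\infty$. The boundary term $-u(e(0^+))$ is the component of $K^v\alpha$ at the adjacent vertical separatrix. The jumps give the series. It converges because there are $O((1+x_0)(1+y_0))$ crossings with $x\le x_0$ and $y\le y_0$.
\end{proof}

\begin{lemma}\label{holonomy}
The entries of $b\mapsto H(b;a,a')$ belong to $\Nev$. For almost every real $x$, the limit of $H(x+i\epsilon;a,a')$ as $\epsilon\downarrow0$ exists locally uniformly in $(a,a')\in\CC^2$.
\end{lemma}

\begin{proof}
Let $F(b)=((Y+ib)^{-1}f,f')_{L^2}$. If $f=f'$, then $\operatorname{Re}F\le0$, so $|F|^{1/2}\le\sqrt2\operatorname{Re}\sqrt{-F}$. By polarization, in general $|F|^{1/2}$ has a positive harmonic majorant $h$ on $\HH$ with $h(i)\le C(\|f\|\|f'\|)^{1/2}$.

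Expand the entire frames in Taylor series. The resolvent term of \eqref{resolvent} becomes $\sum a^ja'^kb^lF_{jkl}(b)$, with majorants $h_{jkl}$ such that $\sum R^{j+k+l}h_{jkl}(i)<\infty$ for every $R$. By Harnack's theorem, $\sum R^{j+k+l}h_{jkl}$ is a positive harmonic function, which gives the first claim. By Fatou's theorem this function is bounded on the unit vertical segment above almost every $x$. The second claim follows by dominated convergence.
\end{proof}

For almost every $\xi$ we can now define the \emph{stable and unstable holonomies}
\[
H^s_\xi(a)=\lim_{\epsilon\downarrow0}K^v(a,i\epsilon)^{-1}K^v(0,i\epsilon),\qquad
H^u_\xi(b)=\lim_{\epsilon\downarrow0}K^h(i\epsilon,b)^{-1}K^h(i\epsilon,0).
\]
They are entire, invertible, and equal to the identity at $0$. For real arguments they are cocycles over the two groups of translations. They commute with the flow: $M_tH^u_\xi(b)=H^u_{g_t\xi}(e^tb)M_t$, and likewise for $H^s$.

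\subsection{Irreducibility}

Let $G_\xi\subset GL(T)$ be the Zariski closure of the group generated by $S(w)$, $w\in\HH^2$. It is connected, because these matrices form a connected set with $1$ in its closure. It is invariant under the flow and the translations.

\begin{lemma}[Separatrices diverge]\label{diverge}
Let $g\ge2$, and let $\tilde X$ be the maximal abelian cover of the closed surface $X$. For almost every $X$ the following holds. If $\tilde c,\tilde c'$ are lifts of distinct downward separatrices and $C>0$, then the intervals on which $\operatorname{dist}(\tilde c(y),\tilde c'(y))\le C$ have bounded length.
\end{lemma}

\begin{proof}
Let $P$ be the quotient of $\tilde X\times\tilde X$ by the diagonal action of $H_1(X,\Z)$. Every holomorphic form $\eta$ on $X$ defines a holomorphic function $f_\eta(p,p')=\int_p^{p'}\eta$ on $P$. The ray $\Gamma(y)=(\tilde c(y),\tilde c'(y))$ lies in a level set of $f_\omega$. Let $\mathcal Z$ be the component of the normalization of this level set that contains $\Gamma$, and let $p_1,p_2:\mathcal Z\to X$ be the projections. Then $\mathcal Z$ is proper over $P$, and $\Gamma$ is a nonperiodic vertical ray for the form $p_1^*\omega=p_2^*\omega$.

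Suppose that $\Gamma$ spends arbitrarily long intervals in a compact set $Q\subset\mathcal Z$. Choose a finite union $J$ of horizontal segments that meets every unit vertical segment starting in $Q$. The first return to $J$ within time $2$ is an injective piecewise translation, defined on finitely many subintervals. Extend it to an IET of $J$, and decompose this IET into its finitely many periodic and minimal components. In a minimal component, all orbits reach any given subinterval in bounded time. So $\Gamma$ must enter a minimal component on which no extension was needed. Hence the limit set $\mathcal M$ of $\Gamma$ is a compact subsurface of $\mathcal Z$, bounded by finitely many vertical segments.

Sum the lengths of $\partial\mathcal M$ over the pairs $(c,c')$ for which this happens. The sum does not depend on the lifts. It is a finite measurable function of $X$, and $g_t$ multiplies it by $e^{-t}$. By recurrence it vanishes almost everywhere. In that case $\mathcal M=\mathcal Z$ is compact, so every $f_\eta$ is constant on it, and $p_1^*\eta=p_2^*\eta$ for all $\eta$. The canonical map of $X$ now shows that $p_2=p_1$, or that $p_2=\iota p_1$ for a hyperelliptic involution $\iota$. The first is excluded by $c\ne c'$, and the second by $\iota^*\omega=-\omega$.
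\end{proof}

\begin{prop}\label{irreducible}
For almost every $\xi$, the group $G_\xi$ is irreducible on $T$.
\end{prop}

\begin{proof}
The linear span of the $S(w)$ contains the coefficients of \eqref{stokes}. So it suffices to show that the $A_{x,y}$ span $\Hom(T^-,T^+)$. Fix a typical $X$, and suppose that this fails for a positive measure set of $\zeta$.

Choose lifts of the separatrices to the $\Lambda$-cover. A crossing $e(x)=c(y)$ has a \emph{label} $h\in\Lambda$, defined by $\tilde c(y)=h\tilde e(x)$, and the corresponding entry of $A_{x,y}$ is the monomial $e^{2\pi i\zeta(h)}$. The minors that test spanning are Laurent polynomials, so they vanish identically. Hence there are Laurent polynomials $B_{ec}(\zeta)$, not all zero, with $\sum_{e,c}B_{ec}(A_{x,y})_{ec}=0$ for all $x,y$. Fix $(e,c)$ with $B_{ec}\ne0$. Then every crossing $e(x)=c(y)$ has a partner $e'(x)=c'(y)$, with $c'\ne c$, whose label $h'$ satisfies $h'-h=O(1)$. We use only crossings with $x\le1$. By minimality of the vertical flow, their times $y$ have bounded gaps.

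We need an elementary fact. If finitely many nonnegative functions of $y$ have bounded oscillation on unit intervals and have bounded minimum, then one of them is bounded by a constant on arbitrarily long intervals. This follows by induction along a sequence of longer and longer intervals. Either the first function is below the bound at points with bounded gaps, or the others have bounded minimum on longer and longer subintervals.

If $g\ge2$, we apply this fact to the functions $\operatorname{dist}(\tilde c(y),\tilde c'(y))$ on $\tilde X$, and contradict Lemma \ref{diverge}.

If $g=1$, we are in the punctured case, and each $c'$ is a translate $c+v$. Let $n_q(y)$ count the crossings of $c((0,y])$ with the segment from $q-v$ to $q\in\Sigma$. Slide the path formed by $e$ and $c$ along $v$ onto its partner. This shows that $h'-h=\pm\sum_qn_q(y)[\partial q]+O(1)$. The only relation among the $[\partial q]$ is that their sum vanishes. Fix $q\ne q'$. By the fact above, for some $c'$ the function $n_q-n_{q'}$ is bounded on arbitrarily long intervals.

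Up to a bounded error, this function is a Birkhoff sum of an integer step function $\varphi$ over an irrational rotation. The jumps of $\varphi$ come from $q$ and $q'-v$ with one sign, and from $q-v$ and $q'$ with the other. We argue as in \cite{FKS}. Double the orbits of the discontinuities to obtain a minimal Cantor system. By the Gottschalk--Hedlund theorem, $\varphi$ is the coboundary of a continuous function. That function is constant modulo $\Z$, so it is a step function. Therefore the jumps of $\varphi$ add up to zero along each orbit. But neither $q'$ nor $q-v$ lies on the vertical leaf of $q$, since $v$ joins two distinct marked points and there is no vertical saddle connection. This is a contradiction.
\end{proof}

Thus the derived Lie algebra $\mathfrak s$ of $G_\xi$ is semisimple and irreducible. Let $\Pi$ be the projection of $\End(T)$ onto $\mathfrak s$ that is orthogonal for the trace form. It is a $G_\xi$-invariant tensor.

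\begin{lemma}\label{extension}
There is an entire family of projections $\Pi_w$ of $\End(V_w)$, $w\in\CC^2$, each conjugate to $\Pi$ by an isomorphism $V_w\to T$, such that $K^Y(w)$ carries $\Pi_w$ to $\Pi$ for every $Y$ without saddle connections in the closed first quadrant.
\end{lemma}

\begin{proof}
The pullbacks of $\Pi$ by $K^v$ and $K^h$ agree on $\HH^2$. So they define $\Pi_w$ on the tube $\{\im a>0\}\cup\{\im b>0\}$. By Bochner's tube theorem, $\Pi_w$ extends to the convex hull, which is $\CC^2$. It stays in the orbit of $\Pi$, since that orbit is Zariski closed by (C).

For an intermediate direction $Y$, write $S=S_1S_2$ with $S_1=K^h(K^Y)^{-1}$ and $S_2=K^Y(K^v)^{-1}$. Then $S_2\cdot\Pi=S_1^{-1}\cdot\Pi$. For large $\im a$ and $\im b$, both sides are absolutely convergent exponential series with constant term $\Pi$, by Lemma \ref{basic}(ii). The other frequencies lie strictly above the direction $Y$ on the left side, and strictly below it on the right side. Hence both sides equal $\Pi$, and the claim follows by analytic continuation.
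\end{proof}

We denote the image of $\Pi_w$ by $\lie_w$. For $w=0$ these Lie algebras form a flow-invariant subbundle $\lie\subset\End(V)$, whose fibre at $\xi+w$ is $\lie_w$.

\subsection{Cylinders and elements of rank one}

The next proof uses two crossing families of cylinders, as in the Thurston--Veech construction.

\begin{prop}\label{rankone}
For almost every $\xi$ there is a real $w$ such that $\lie_w\cap\mathfrak u(V_w)$ contains an element of rank one. Consequently, by \textup{(T)}, the algebra $\lie$ is of type $\mathfrak{sl}(V)$ or $\mathfrak{sp}(V)$.
\end{prop}

\begin{proof}
Let $Y$ be any direction in the open first quadrant, and rotate coordinates to make it vertical. If $Y$ has no saddle connection, the operator defined by \eqref{resolvent} intertwines $\Pi_w$ and $\Pi_{w'}$, by Lemma \ref{extension}. The right side of \eqref{resolvent} is continuous in the direction, because translation flows depend strongly continuously on it. So the intertwining holds for every $Y$. Define $R(w)\in\End(V_w)$ on the entire frame by
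\[
\langle R(w)\alpha,\beta\rangle=((Y+ib)^{-1}\alpha(Y),\beta(Y))_{L^2}.
\]
Differentiating in $a'$ at $a'=a$ shows that the infinitesimal action $R(w)\cdot\Pi_w$ extends to an entire function. Let $w$ be real, replace $b$ by $b+i\epsilon$, multiply by $\epsilon$, and let $\epsilon\downarrow0$. By the mean ergodic theorem,
\begin{equation}\label{residue}
N\cdot\Pi_w=0,\qquad\text{where}\quad\langle N\alpha,\beta\rangle=(P\alpha(Y),\beta(Y))_{L^2}
\end{equation}
and $P$ is the orthogonal projection onto the $Y$-invariant sections of $L_w$. So $N$ normalizes $\lie_w$, and hence $N\in\lie_w+\CC$.

The directions of cylinders are dense \cite{Ma}. Choose a core curve $\gamma$ with direction $Y$ in the open quadrant. Since the vertical flow is minimal, there is a nearly vertical core curve $\gamma'$, with direction $Y'$ in the quadrant, that crosses $\gamma$. Let $\gamma_j$ be the cores of the maximal cylinders of direction $Y$ whose class in $\Lambda$ is that of $\gamma$, and let $m_j$ be their moduli. Define $\gamma'_l$ and $m'_l$ in the same way.

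Core curves are nonseparating, so their classes are primitive, and $\TT_\gamma=\{\zeta(\gamma)=0\}$ is a torus. We claim that for almost every $\zeta\in\TT_\gamma$, all $Y$-invariant sections are supported on the cylinders of the $\gamma_j$. Any other cylinder of direction $Y$ has nontrivial holonomy for almost every such $\zeta$. In a minimal component, choose a closed transversal, and let $\eta$ be its dual class, so that $\eta(\gamma)=0$. Adding $r\eta$ to $\zeta$ multiplies the unitary return operator of the transversal by $e^{\pm2\pi ir}$. This operator has countably many eigenvalues, so only countably many $r$ give an invariant section. The claim follows from Fubini's theorem. Its conclusion is unaffected by a translation $w$ with $w(Y)=0$.

Let $\TT'$ be the identity component of $\TT_\gamma\cap\TT_{\gamma'}$. Addition $\TT'\times\R^2\to\TT_X$ is a covering, so it suffices to find the required element at almost every point of $\TT'$. At such a point the claim holds for both directions, and the operators \eqref{residue} are
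\[
N=\sum_jm_j\langle\cdot,\gamma_j\rangle\gamma_j,\qquad N'=\sum_lm'_l\langle\cdot,\gamma'_l\rangle\gamma'_l .
\]
Here each core, with a unit flat section, stands for its dual class in $V$. Both operators have square zero, so they are traceless and belong to $\lie$.

The nonzero eigenvalues of $NN'$, with multiplicities, are those of $\diag(m)\,I\diag(m')\,I^*$, where $I_{jl}=\langle\gamma_j,\gamma'_l\rangle$. They are real. Up to a common unit factor, $I_{jl}$ is a sum of characters of $\TT'$, one for each crossing. At $\zeta=0$ all these sums equal $|\gamma\cdot\gamma'|\neq0$, so the matrix has a simple nonzero eigenvalue there. Having such an eigenvalue is a Zariski open condition on the characteristic polynomial. It therefore holds almost everywhere on $\TT'$.

Let $p$ be a real polynomial such that $p(NN')$ is the spectral projection of this eigenvalue. The identity
\[
[[N,N'],(NN')^rN]=2(NN')^{r+1}N
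\]
shows that $p(NN')N\in\lie$. This operator is self-adjoint and has rank one, so $ip(NN')N$ is the required element.
\end{proof}

\section{Proof of Main Theorem}\label{sec:proof}

Fix a translation invariant ergodic component $\nu$ for which the statements of Section \ref{sec:sep} hold almost everywhere. A \emph{tensor bundle} $W$ is a bundle obtained from $V$ by a rational representation of the general linear group. The cocycle, the holonomies, $K^h$, $K^v$ and $\lie$ all act on $W$. We write $W_\vartheta$ for its Oseledets spaces, and $W_{>\vartheta}$, $W_{<\vartheta}$ for their sums. A flow-invariant line $U\subset W$ lies in a single $W_\vartheta$, and we put $\vartheta(U)=\vartheta$.

\begin{definition}
A measurable subbundle $U\subset W$ is \emph{$b$-rational} if, for almost every $\xi$, the spaces $U_{\xi+(0,b)}$ are for almost every real $b$ the boundary values of a family $U_\xi(b)$, $b\in\HH$, defined over the field $\Nev$. We define \emph{$a$-rational} subbundles in the same way.
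\end{definition}

The extension $U_\xi(b)$ is determined by its boundary values. So it is measurable in $\xi$, and it is flow-equivariant when $U$ is invariant. An $H^u$-invariant subbundle is $b$-rational, because $H^u$ is entire. Likewise an $H^s$-invariant one is $a$-rational.

\begin{prop}\label{sign}
A flow-invariant $b$-rational line $U$ has $\vartheta(U)\ge0$. If $\vartheta(U)=0$, then $K^v(0,b)U_\xi(b)$ does not depend on $b$.
\end{prop}

\begin{proof}
We write $\xi+x$ for $\xi+(0,x)$, and put $K(b)=K^v(0,b)$ and $\vartheta=\vartheta(U)$. Consider the holomorphic projective curve $\Phi_\xi(b)=K(b)U_\xi(b)$, and let $\psi(\xi)=\|\Phi_\xi'(i)\|^2$ in the Fubini--Study metric. By equivariance,
\begin{equation}\label{density}
y^2\|\Phi_\xi'(x+iy)\|^2=\psi\big(g_{\log(1/y)}(\xi+x)\big).
\end{equation}
Choose a bounded holomorphic section $u\not\equiv0$ of $U_\xi(b)$ on $\HH\cap\{|b|<3\}$. The function $v=\log\|Ku\|$ is subharmonic, with Laplacian at least $2\|\Phi_\xi'\|^2$. By Lemma \ref{basic}, $v(b)\le C+C\log^+(1/\im b)$.

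We first find the growth of $v$ near the boundary. Put $U'_\xi=H^u_\xi(i)^{-1}U_\xi(i)\subset W_\xi$. Then, almost everywhere,
\begin{equation}\label{converge}
M_{-t}U'_{g_t\xi}=H^u_\xi(ie^{-t})^{-1}U_\xi(ie^{-t})\longrightarrow U_\xi\qquad(t\to\infty).
\end{equation}
Let $\vartheta'(\xi)$ be the least exponent in which $U'_\xi$ has a nonzero component. By Oseledets' theorem, the angle between $M_{-t}U'_\xi$ and $W_{\vartheta'}$ tends to zero. By \eqref{converge} and the invariance of $\nu$, its angle with $U\subset W_\vartheta$ tends to zero in probability. The angles between distinct Oseledets spaces are positive, with a distribution independent of $t$. Hence $\vartheta'=\vartheta$, and $t^{-1}\log\|M_{-t}|U'\|\to-\vartheta$.

For nonzero $u_0\in U_\xi(ie^{-t})$, set
\[
\Theta_t(\xi)=\log\frac{\|K(ie^{-t})u_0\|}{\|H^u_\xi(ie^{-t})^{-1}u_0\|}.
\]
Equivariance gives $\Theta_t(\xi)=\Theta_0(g_t\xi)-\log\|M_{-t}|U'_{g_t\xi}\|$. Thus $\Theta_t/t\to\vartheta$ in probability, and almost everywhere along a sequence $t_n\to\infty$. Since $u$ has nonzero boundary values, $v(x+ie^{-t})-\Theta_t(\xi+x)$ has a finite limit for almost every $x$. So, for typical $\xi$,
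\begin{equation}\label{growth}
v(x+ie^{-t_n})/t_n\longrightarrow\vartheta\quad\text{for almost every }x\in[-2,2].
\end{equation}

Let $\mathcal D=\HH\cap\{|b|<2\}$. Fix $b_0\in\mathcal D$ with $u(b_0)\ne0$, and let $m_0$ be the harmonic measure of $\mathcal D$ at $b_0$. The Green function with pole $b_0$ is at least $c\im b$ on $[-1,1]\times(0,1]$, for some $c>0$. Apply the Poisson--Jensen formula on $\mathcal D$ to $v(\cdot+ie^{-t})$. The contribution of the circular arc is bounded above, and $v(b_0+ie^{-t})$ is bounded for large $t$. Using \eqref{density}, we obtain
\[
c\int_{-1}^1\int_0^{t-\log2}\psi(g_r(\xi+x))\,dr\,dx\le C+\int_{-2}^2v(x+ie^{-t})\,dm_0(x).
\]
Divide by $t=t_n$. Birkhoff's theorem, \eqref{growth} and Fatou's lemma on both sides give
\[
2c\int\psi\,d\nu\le\vartheta\,m_0([-2,2]).
\]
Hence $\vartheta\ge0$. If $\vartheta=0$, then $\psi=0$ almost everywhere, and $\Phi_\xi$ is constant by \eqref{density}.
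\end{proof}

\begin{prop}\label{rigid}
A flow-invariant subbundle $U\subset W$ that is both $a$-rational and $b$-rational is preserved by $\lie$.
\end{prop}

\begin{proof}
Passing to an exterior power, we may assume that $U$ is a line. Proposition \ref{sign} gives $\vartheta(U)\ge0$, and its counterpart for $a$ gives $\vartheta(U)\le0$. So $U^v=K^v(0,b)U_\xi(b)$ does not depend on $b$, and the analogous line $U^h$ does not depend on $a$. These are flow-invariant lines in the isometric bundle built from $T$. By Mautner's phenomenon they are invariant under all translations.

We have $U_{\xi+(a,0)}=\lim_{\epsilon\downarrow0}K^v(a,i\epsilon)^{-1}U^v$, so $U$ is $H^s$-invariant. By uniqueness of boundary values, $H^s_\xi(a)U_\xi=K^h(a,0)^{-1}U^h$ for all $a\in\HH$. Fix $a\in\HH$, and apply this identity at $\xi+(0,b)$. It says that the two families
\[
b\mapsto K^v(a,b)^{-1}U^v=H(b;0,a)U_\xi(b),\qquad b\mapsto K^h(a,b)^{-1}U^h
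\]
have the same boundary values. The first is defined over $\Nev$ by Lemma \ref{holonomy}, and the second is entire. So they coincide, that is, $S(w)U^v=U^h$ on $\HH^2$. Since $1$ is a limit of the $S(w)$, we get $U^v=U^h$, and this line is $G_\xi$-invariant. Therefore $\lie_{(0,b)}$ preserves $U_\xi(b)$, and we conclude by passing to the boundary.
\end{proof}

\begin{cor}\label{realform}
Almost everywhere, $\lie\cap\mathfrak u(V)$ is either $\mathfrak{su}(V)$, or the algebra $\mathfrak{sp}(V_\R)$ of a real symplectic space with $V=V_\R\otimes\CC$. In the second case the Oseledets spaces of $V$ are defined over $\R$, and two of them are symplectically orthogonal unless their exponents add up to zero.
\end{cor}

\begin{proof}
By Proposition \ref{rankone}, we may assume that $\lie_w$ is the algebra of a complex symplectic form $\Omega_w$. The Hermitian adjoints of $\lie_{\bar w}$ form an entire family. So the adjoint bundle $\lie^\dagger$ is flow-invariant and rational in both variables. By Proposition \ref{rigid}, it is a $\lie$-submodule of $\End(V)\cong\lie\oplus\bigwedge^2V$. Since $\lie$ is simple and $\dim\lie>\dim\bigwedge^2V$, we get $\lie^\dagger=\lie$. By continuity this holds at $\xi+w$ for all real $w$.

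Define an antilinear map $j$ by $\Omega_w(u,v)=\langle u,jv\rangle$. It commutes with $\lie_w\cap\mathfrak u(V_w)$, which spans $\lie_w$ over $\CC$. So $j^2$ is a nonzero real scalar. Its sign does not depend on the scaling of $\Omega_w$, and by continuity it does not depend on $w\in\R^2$. At the point given by Proposition \ref{rankone}, the map $j$ preserves a line, so the sign is positive. We normalize $j^2=1$ and let $V_\R$ be the fixed space of $j$. This determines $j$ up to a unit scalar. So $j$ commutes with the cocycle up to unit scalars, and preserves the Oseledets spaces. Their orthogonality for $\Omega$ now follows from that for the Hermitian form.
\end{proof}

\begin{lemma}[Invariance principle]\label{invprinciple}
Let $\sigma\subset W_\vartheta$ be a flow-invariant line. Then $\sigma+W_{>\vartheta}$ is $H^u$-invariant, and $\sigma+W_{<\vartheta}$ is $H^s$-invariant.
\end{lemma}

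\begin{proof}
By symmetry we treat only $H^u$. We have $M_{-t}H^u_\xi(b)=H^u_{g_{-t}\xi}(e^{-t}b)M_{-t}$. By recurrence, the holonomy on the right and its inverse are bounded along a sequence $t\to\infty$. So $H^u$ preserves backward growth rates, and acts on $(W_\vartheta+W_{>\vartheta})/W_{>\vartheta}$.

Apply (Z) to this quotient and to the solvable group generated by the flow and the $b$-translations. On a finite extension we obtain an invariant flag $0=F_0\subset\dots\subset F_m$ with conformal quotients. The flow is still ergodic, by Mautner's phenomenon. Let $l$ be least with $\sigma\subset F_l$, and put $\sigma_\xi(b)=H^u_\xi(b)^{-1}\sigma_{\xi+(0,b)}$. For almost every $\xi$, this function is approximately continuous at $b=0$.

Apply Lemma \ref{recurrence}, with $\varphi=0$, to the distance from $\sigma_\xi(b)$ to $\sigma_\xi$ in $\mathbb P(F_l/F_{l-1})$. It shows that the two lines agree modulo $F_{l-1}$. Suppose that they agree modulo $F_r$, where $1\le r<l$. Modulo $F_{r-1}$, the line $\sigma_\xi(b)$ is then the graph of a map $\sigma_\xi\to F_r/F_{r-1}$. Let $D(\xi,b)$ be its norm, with the conformal structure normalized to have the same volume as the quotient metric. Under $g_n$, the function $\log D$ changes by the difference of the normalized logarithmic determinants on $F_r/F_{r-1}$ and on $\sigma$. Both are Birkhoff sums of bounded functions, equal to $\vartheta n+o(n)$. So $D=0$ by Lemma \ref{recurrence}. Descending induction on $r$ gives $\sigma_\xi(b)=\sigma_\xi$.
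\end{proof}

\begin{prop}\label{centralizer}
Let $\sigma\subset W$ be a flow-invariant line. Almost everywhere, each element of $\lie$ that preserves all the Oseledets spaces of $V$ also preserves $\sigma$.
\end{prop}

\begin{proof}
Let $\vartheta=\vartheta(\sigma)$, $E=\sigma+W_{<\vartheta}$ and $F=\sigma+W_{>\vartheta}$. Let $r=\dim E$, and consider the subbundles of $\bigwedge^rW$ given by
\[
\hat E=\textstyle\bigwedge^rE,\qquad\hat F=\{z:z\wedge\bigwedge^{\dim F}F=0\}.
\]
Then $\hat E\subset\hat F$, because $E\cap F=\sigma$. By Lemma \ref{invprinciple}, the bundle $\hat E$ is $H^s$-invariant and $\hat F$ is $b$-rational.

Countable intersections of $b$-rational subbundles are $b$-rational. By minimizing the mean dimension, we find a smallest $b$-rational subbundle $U$ containing $\hat E$. It is unique up to null sets, and $U\subset\hat F$. The flow preserves $b$-rationality. So does $H^s(a)$ for each real $a$, by Lemma \ref{holonomy}. Both preserve $\hat E$, so by uniqueness they preserve $U$. Thus $U$ is also $a$-rational, and Proposition \ref{rigid} gives
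\[
\lie\cdot\hat E\subset U\subset\hat F .
\]
Take a basis $e_1,\dots,e_r$ of $E$ with $e_1\in\sigma$. For $N\in\lie$, the inclusion says that $Ne_1\wedge e_2\wedge\dots\wedge e_r\wedge\bigwedge^{\dim F}F=0$, that is, $N\sigma\subset E+F$. If $N$ preserves the Oseledets spaces, then $N\sigma\subset W_\vartheta\cap(E+F)=\sigma$.
\end{proof}

\begin{proof}[Proof of Main Theorem]
By Lemma \ref{reduction} it suffices to prove Theorem \ref{flowthm}. Let $E_\vartheta\neq0$ be an Oseledets space of $V$. By (Z), the flow preserves either a finite family of proper nonzero subspaces of $E_\vartheta$ of equal dimension, or a finite family of conformal structures on $E_\vartheta$. In the second case, adding representatives of equal volume gives one invariant conformal structure. Each of these objects is encoded by an invariant line in a tensor bundle. For subspaces we take the symmetric product of their Pl\"ucker vectors. For a conformal structure we take the dual form, which lies in $V\otimes\bar V\cong V\otimes V^*$.

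Let $\mathfrak l$ consist of the elements of $\lie\cap\mathfrak u(V)$ that preserve every Oseledets space. By Proposition \ref{centralizer}, the connected group with Lie algebra $\mathfrak l$ preserves the line. Hence
\begin{equation}\label{alternative}
\mathfrak l\text{ preserves a proper nonzero subspace of }E_\vartheta\text{, or a conformal structure on }E_\vartheta.
\end{equation}

Suppose that $\vartheta\ne0$, and let $m=\dim E_\vartheta$. The spaces $E_\vartheta$ and $E_{-\vartheta}$ are isotropic and dual to each other. In both cases of Corollary \ref{realform}, the restriction of $\mathfrak l$ to $E_\vartheta$ therefore contains $\mathfrak{sl}(m,\R)$. For $m\ge2$ this algebra is irreducible on $\CC^m$ and contains nonzero nilpotent elements, contrary to \eqref{alternative}. So $m=1$.

For $\vartheta=0$, the restriction of $\mathfrak l$ contains $\mathfrak{su}(E_0)$ in the first case of Corollary \ref{realform}, and the real symplectic algebra of $E_0$ in the second. The latter contradicts \eqref{alternative} for the same reason. So does the former, unless the Hermitian form is definite on $E_0$. This proves Theorem \ref{flowthm}.
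\end{proof}

\section{Applications}\label{sec:app}

Let $\chi_1$ denote the top exponent of the untwisted Zorich cocycle.

\subsection{Twisted Birkhoff sums of self-similar IETs}

We regard $f\in\CC^d$ and $\zeta\in\TT^d$ as functions that are constant on the intervals of the IET $T_{\lambda,\pi}$, and put
\[
S_N(f,\zeta,x)=\sum_{j=0}^{N-1}\exp\Big(2\pi i\sum_{l<j}\zeta(T_{\lambda,\pi}^lx)\Big)f(T_{\lambda,\pi}^jx).
\]

\begin{cor}
Let $(\lambda,\pi)$ be a periodic point of $\mathcal R_Z$, with $d\ge3$. For almost every $\zeta\in\TT^d$ there is a letter $\beta$ such that
\[
\limsup_{N\to\infty}\ \sup_x\frac{\log|S_N(\mathbf 1_\beta,\zeta,x)|}{\log N}\ge\frac{\tilde\chi_1}{\chi_1}>0 .
\]
If $g\ge2$, the same holds for almost every $\zeta\in\TT^{2g}_\pi$.
\end{cor}

\begin{proof}
Apply Main Theorem to the measure carried by the periodic orbit. The $(\alpha,\beta)$ entry of the $m$-th iterate of $\tw^Z$ is the twisted sum of $\mathbf 1_\beta$ along the tower of the letter $\alpha$. This tower has height $e^{(\chi_1+o(1))m}$, and the largest entry has modulus $e^{(\tilde\chi_1+o(1))m}$.
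\end{proof}

\subsection{Absence of a uniform lower bound}

\begin{prop}\label{nobound}
In every Rauzy class, and for each of the two lifts, there are periodic measures for which the average of $\tilde\chi_1/\chi_1$ is arbitrarily small.
\end{prop}

\begin{proof}
Let $\gamma$ be a loop at $\pi$ in the Rauzy diagram with positive matrix. Let $\ell$ be the loop at $\pi$ made of top arrows, and put $z=e^{2\pi i\zeta_{\alpha_t}}$. The twisted matrix of $\ell^N$ is
\[
I+(1+z+\dots+z^{N-1})\sum_\beta e^{2\pi i\zeta_\beta}E_{\beta\alpha_t},
\]
where $\beta$ runs over the losers of $\ell$. Its norm is $O(1/|1-z|)$, uniformly in $N$. On both tori, $z$ is uniformly distributed on the circle. Consider the periodic orbit that follows $\ell^N$ and then $\gamma$. By subadditivity, its mean twisted exponent per period is bounded independently of $N$. Its untwisted matrix has a diagonal entry at least $N$, so its untwisted exponent per period is at least $\log N$.
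\end{proof}

\end{document}
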